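\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Berry--Esseen bounds for the max--spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The max--spectrum of a sample consists of the averages of its log--block--maxima over dyadic block sizes. Its slope estimates the reciprocal of the heavy--tail exponent. We prove a Berry--Esseen bound over convex sets for every linear image of the max--spectrum of independent data with a regularly varying tail. No second--order condition is used, the scales may extend up to the sample size, and the constant depends neither on the weights nor on the number of scales. The bound is a Lyapunov ratio, and the Gaussian approximation holds if and only if this ratio vanishes. For a whole range of scales, the error is of exact order $k^{-1/2}$, where $k$ is the number of blocks on the largest scale. For the generalized least squares estimator, it is at most of order $k^{-1/2}$, where $k$ is now the number of blocks on the smallest scale, even if all larger scales are used. These results extend, sharpen and correct the main theorem of Stoev, Michailidis and Taqqu (2006).
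\end{abstract}

\section{Introduction}

A cumulative distribution function (c.d.f.)\ $F$ has a heavy right tail with exponent $\alpha>0$ if $1-F$ is regularly varying at infinity with index $-\alpha$. The best known estimator of $\alpha$, due to Hill (1975), uses the upper order statistics of the sample. The accuracy of its normal approximation is well understood (see Haeusler and Segers (2007)). A second family of estimators uses block--maxima. Central limit theorems for these were obtained by, among others, Wager (2014), Ferreira and de Haan (2015), B\"ucher and Segers (2018) and Oorschot and Zhou (2020). Zou et al.\ (2021) combined several block sizes of the same order of magnitude.

Stoev et al.\ (2006) proposed to use all dyadic block sizes. Split a sample of size $N$ into $N_j=[N/2^j]$ blocks of size $2^j$, and let $Y_j$ be the average of the binary logarithms of their maxima. The sequence $Y=\{Y_j\}$ is the {\it max--spectrum}, and a regression of $Y_j$ on $j$ estimates $H=1/\alpha$. Their main result, Theorem 4.1, assumes that
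\begin{equation}\label{e:second}
F(x)=\exp\{-\sigma^\alpha(x)x^{-\alpha}\},\qquad |\sigma^\alpha(x)-\sigma_0^\alpha|\le C_1x^{-\beta}\ \text{ for large }x,
\end{equation}
with $\sigma_0,\beta>0$, together with a condition on $F$ near zero. For fixed $j_1,j_2$ and fixed weights $\theta$, it states that $\sum_{j=j_1}^{j_2}\theta_jY_{j+r}$, centered and scaled as for Fr\'echet data, is within
\begin{equation}\label{e:old}
C_\theta\big(2^{-r\beta/\alpha}+r2^{r/2}/\sqrt N\big)
\end{equation}
of the normal law in Kolmogorov distance. (Our statement numbers and comments refer to the preprint; we have not compared it with the 2011 journal version.) Stoev and Michailidis (2010) extended the asymptotic normality to $m$--dependent data, again for a fixed number of scales. They left asymptotic normality under general regular variation for later work.

These results do not cover the estimator recommended in those papers for practical use, which regresses over all scales up to $[\log_2N]$. Their proofs treat the blocks of the largest scale as independent summands, and in that case there is only one such block. The same obstacle prevents a direct use of the multivariate Berry--Esseen theorems of Bentkus (2003) and Rai\v c (2019), or of the recent dimension--free ones of Ling (2026) and Zhilova (2026). Even when there are many blocks, the bounds that these theorems give for $d$ scales grow at least linearly in $d$.

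\medskip
In this paper we remove the restrictions on the scales, on the weights and on the tail. For a single weight vector, our main result (Theorem \ref{t:main}) reads
\begin{equation}\label{e:intro}
\sup_{x\in\R}\Big|\P\Big\{\frac{(\theta,Y)-\E(\theta,Y)}{\sqrt{\Var(\theta,Y)}}\le x\Big\}-\Phi(x)\Big|
\le C\,\frac{\sum_j|\theta_j|^3/N_j^2}{\big(\sum_j\theta_j^2/N_j\big)^{3/2}}.
\end{equation}
Here $j$ runs from a fixed scale up to $[\log_2N]$, and $C$ depends only on $F$. Up to the constant, this is the bound one would have if the maxima of all blocks on all scales were independent. The theorem also covers any number of weight vectors jointly, over all convex sets, with the same constant.

Theorem \ref{t:lower} gives three converses. The rate for a whole range of scales is exact. The right--hand side of \eqref{e:intro} is attained, up to a constant, for every prescribed order of magnitude of the weights. Finally, the Gaussian approximation fails whenever the bound does not tend to zero. We also obtain the asymptotic normality, with a rate, of the generalized least squares estimator based on all large scales. Under \eqref{e:second}, the factor $r$ in \eqref{e:old} turns out to be superfluous. The first term of \eqref{e:old}, on the other hand, is too small and must be multiplied by $\sqrt{N/2^r}$.

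The proof reveals the block--maxima from the largest scale downwards and replaces the resulting martingale differences by Gaussian vectors, in the manner of Lindeberg and Bolthausen (1982). It also uses the decomposition of Hoeffding (1948), a resampling estimate of the type in Efron and Stein (1981), and a variant of the recursive argument of G\"otze (1991), Bentkus (2003) and Rai\v c (2019).

\medskip
Section \ref{s:def} sets up the notation. Section \ref{s:mom} contains the moment bounds. The main theorem and its applications to the estimators are in Section \ref{s:main}, and the lower bounds are in Section \ref{s:lower}. Auxiliary results are collected in the Appendix.

\section{The max--spectrum and tail exponent estimators}\label{s:def}

\subsection{Notation and conditions}

Let $X(1),\dots,X(N)$ be positive, independent and identically distributed (i.i.d.)\ with c.d.f.\ $F$, and let $n=[\log_2N]$. For $1\le k\le N_j$, the {\it block} $(j,k)$ consists of the indices $2^j(k-1)<i\le2^jk$, and $D(j,k)$ is the maximum of the $X(i)$'s over it. Put
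\[
Y_j=\frac1{N_j}\sum_{k=1}^{N_j}\log_2D(j,k),\quad \mu_j=\E Y_j,\quad Z(j,k)=\log_2D(j,k)-\mu_j,\quad W_j=\sqrt{N_j}\,(Y_j-\mu_j).
\]
We fix $j_0\ge1$ and regard $Y$ and $W$ as vectors indexed by $J=\{j_0,\dots,n\}$. We often use that
\begin{equation}\label{e:N}
2^{j-i}N_j\le N_i\le2^{j-i+1}N_j,\qquad i\le j\le n.
\end{equation}
The Euclidean norm is $|\cdot|$, the $L^p$ norm is $\|\cdot\|_p$, and the Hilbert--Schmidt norm is $\|\cdot\|_\HS$.

\begin{condition}\label{c:tail}
The tail $1-F$ is regularly varying with index $-\alpha$, and $\E(\log^-X(1))^\epsilon<\infty$ for some $\epsilon>0$.
\end{condition}

The second requirement is necessary for any $\mu_j$ to be finite. Arbitrary real data can be replaced by $X(i)\vee1$, as in Proposition 4.3 of Stoev et al.\ (2006). This changes the $Y_j$, $j\ge j_1$, with probability at most $N_{j_1}F(1)^{2^{j_1}}$. The main theorem needs only the following consequence of Condition \ref{c:tail}, with $p=4$.

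\begin{condition}\label{c:mom}
For all $j\in J$, we have $K^{-1}\le\|Z(j,1)\|_2\le\|Z(j,1)\|_p\le K$.
\end{condition}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $K$ under Condition \ref{c:mom}, and only on $F$ and $j_0$ under Condition \ref{c:tail}.

Let $\Theta$ be a non--zero matrix whose rows are weight vectors $\theta\in\R^J$. Let $\mathcal V$ be the span of the corresponding vectors $(\theta_j/\sqrt{N_j})_{j\in J}$, and let $\Pi$ be the orthogonal projection onto $\mathcal V$. Define
\[
\ell_j=|\Pi e_j|=\max\{|u_j|:\ u\in\mathcal V,\ |u|=1\}\qquad\text{and}\qquad L(\Theta)=\sum_{j\in J}\frac{\ell_j^3}{\sqrt{N_j}}.
\]
We call $\ell_j$ the {\it leverage} of the scale $j$. For a single row $\theta$, $L(\theta)$ is the ratio in \eqref{e:intro}. Let $\widetilde Y$ be Gaussian with the mean and covariance of $Y$. The quantity to be estimated is
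\[
\rho(\Theta)=\sup_{A\text{ convex, Borel}}\big|\P\{\Theta Y\in A\}-\P\{\Theta\widetilde Y\in A\}\big|.
\]

\subsection{The Fr\'echet model}

Write $X(i)=F^{\leftarrow}(U(i))$ with i.i.d.\ uniform $U(i)$'s, and let $M(j,k)$ be the maximum of the $U(i)$'s over the block $(j,k)$. The variables $X^*(i)=(-\ln U(i))^{-H}$ are standard $\alpha$--Fr\'echet. We mark their statistics with a star. By Proposition 2.1 of Stoev et al.\ (2006), $\E Y_j^*=jH+\mathrm{const}$ and $\Cov(Y^*)=H^2\Sigma^*$, where
\begin{equation}\label{e:Sigma}
\Sigma^*_{ij}=2^{j-i}\psi(j-i)/N_i,\qquad i\le j.
\end{equation}
Here $\psi(a)$ is the covariance between the binary logarithms of a $1$--Fr\'echet variable and of the maximum of $2^a$ i.i.d.\ such variables that include it.

For $j_0\le j_1<j_2\le n$, the {\it generalized least squares} (GLS) estimators of the slope and the intercept are
\begin{equation}\label{e:GLS}
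(\widehat H,\widehat C)^t=\Theta_{\rm GLS}Y,\qquad \Theta_{\rm GLS}=\big(\mathsf A^t(\Sigma^*)^{-1}\mathsf A\big)^{-1}\mathsf A^t(\Sigma^*)^{-1}.
\end{equation}
In this formula $\mathsf A$ has rows $(j,1)$, and all indices are restricted to $j_1\le j\le j_2$. Thus $\widehat H=\sum_jw_jY_j$, where $w$ minimizes $(w,\Sigma^*w)$ subject to $\sum_jw_j=0$ and $\sum_jjw_j=1$.

\section{Moment bounds across scales}\label{s:mom}

We begin by comparing the data with the Fr\'echet model.

\begin{proposition}\label{p:tail}
Suppose that Condition \ref{c:tail} holds.

{\bf (a)} As $j\to\infty$, we have $\mu_{j+1}-\mu_j\to H$ and $\|Z(j,1)-Z^*(j,1)\|_p\to0$ for every $p\ge1$. Hence Condition \ref{c:mom} holds for every $p\ge2$, with $j_0$ and $K$ depending only on $F$ and $p$. If $\E|\log X(1)|^p<\infty$, one can take $j_0=1$.

{\bf (b)} Under \eqref{e:second}, $\|\log_2D(j,1)-\log_2(\sigma_0D^*(j,1))\|_2\le C2^{-j\beta/\alpha}$ for $j\ge j_0$.
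\end{proposition}

\begin{proof}
Let $g(t)=\log_2F^{\leftarrow}(\exp\{-e^{-t}\})$ and $t_j=j\ln2$. The variable $\eta=-\ln(-2^j\ln M(j,1))$ is standard Gumbel, and
\[
\log_2D(j,1)=g(t_j+\eta),\qquad \log_2D^*(j,1)=H(t_j+\eta)/\ln2.
\]
The inverse of $-1/\ln F$ is regularly varying with index $H$ (Resnick (1987), Proposition 0.8). Thus $g(t+x)-g(t)\to Hx/\ln2$ as $t\to\infty$. Since $g$ is monotone, $|g(t)-g(s)|\le C(1+|t-s|)$ for all $s,t$ beyond some $t_0$. Therefore, for large $j$,
\[
|g(t_j+\eta)-g(t_j)|\le C(1+|\eta|)+(g(t_0)-\log_2D(j,1))_+.
\]
The last term exceeds $y>0$ with probability at most $\min\{q,Cy^{-\epsilon}\}^{2^j}$, for some $q<1$. It therefore tends to zero in every $L^p$. It follows that $g(t_j+\eta)-g(t_j)\to H\eta/\ln2$ in every $L^p$, which gives the limits in (a). If $\E|\log X(1)|^p<\infty$, each of the finitely many remaining $Z(j,1)$ is in $L^p$ and is non--degenerate.

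Inverting \eqref{e:second} shows that $\varepsilon(t):=g(t)-\log_2\sigma_0-Ht/\ln2$ is $O(e^{-t\beta/\alpha})$ for $t\ge t_0$. Since $\E e^{-2\eta\beta/\alpha}<\infty$, the event $\{t_j+\eta\ge t_0\}$ contributes $O(2^{-2j\beta/\alpha})$ to $\E\varepsilon(t_j+\eta)^2$. Its complement has probability $\exp\{-2^je^{-t_0}\}$, and $\|\varepsilon(t_j+\eta)\|_4$ stays bounded. The Cauchy--Schwarz inequality gives (b).
\end{proof}

We now introduce the martingale. Let $\F_j=\sigma(M(j,k),\,k\le N_j)$, and let $\F_{n+1}$ be trivial. These $\sigma$--fields decrease in $j$. Put
\[
W^{(j)}=\E[W\mid\F_j],\qquad\Delta_j=W^{(j)}-W^{(j+1)},\qquad\text{so that }W=\sum_{j\in J}\Delta_j.
\]
For $i\le j$, let $R_{i,j}(k)$ be the conditional expectation, given $M(j,k)$, of the sum of the $Z(i,l)$'s over the blocks $(i,l)\subset(j,k)$. The $i$th coordinate of $W^{(j)}$ is $N_i^{-1/2}\sum_kR_{i,j}(k)$ if $i\le j$, and it is $W_i$ if $i>j$. Hence
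\[
\Delta_j=\sum_{k=1}^{\lceil N_j/2\rceil}\xi_{j,k},\qquad
\xi_{j,k}(i)=\frac{R_{i,j}(2k-1)+R_{i,j}(2k)-R_{i,j+1}(k)}{\sqrt{N_i}}\,1_{\{i\le j\}}.
\]
If $N_j$ is odd, the numerator of the last, {\it unpaired}, term is just $R_{i,j}(N_j)$.

The vectors $\xi_{j,k}$, for different $k$, depend on disjoint sets of $U(i)$'s. Given $\F_{j+1}$, they are independent and centered. The conditional covariance matrix $v_{j,k}$ of $\xi_{j,k}$ is a function of $M(j+1,k)$, and it is constant for the unpaired term.

\begin{proposition}\label{p:mart}
Suppose that Condition \ref{c:mom} holds with $p=4$ or $p=8$, and let
\[
\lambda_j=\sum_{i\le j}2^{-(j-i)/4}\ell_i+\sum_{i>j}\ell_i.
\]

{\bf (a)} For $i\le j$, we have $\|\xi_{j,k}(i)\|_p\le CN_j^{-1/2}2^{-(j-i)/4}$. In particular, $\|\xi_{j,k}\|_p\le CN_j^{-1/2}$ and $\|\Pi\xi_{j,k}\|_p\le C\lambda_jN_j^{-1/2}$.

{\bf (b)} Let $\check W^{(j+1)}$ be obtained from $W^{(j+1)}$ by replacing the $U(i)$'s in the block $(j+1,k)$ with independent copies. Then $\|\Pi(W^{(j+1)}-\check W^{(j+1)})\|_2\le C\lambda_jN_j^{-1/2}$.

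{\bf (c)} We have $\sum_j\lambda_j^3N_j^{-1/2}\le CL(\Theta)$.
\end{proposition}

\begin{proof}
{\it Part (a).} By \eqref{e:N}, it is enough to show that
\begin{equation}\label{e:R}
\|R_{i,j}(k)\|_p\le C2^{(j-i)/4}.
\end{equation}
This is clear for $i=j$, so let $m=2^{j-i}\ge2$. Given $M(j,k)=x$, one of the $m$ sub--blocks has maximum $x$, and the others are conditioned to stay below $x$. With $q=x^{2^i}$, we get
\[
R_{i,j}(k)=Z(j,k)+\mu_j-\mu_i+(m-1)\,q^{-1}\,\E[Z(i,1);\,M(i,1)\le x].
\]
Since $\mu_{l+1}-\mu_l$ is the mean of the maximum of two independent copies of $Z(l,1)$, we have $0\le\mu_j-\mu_i\le K(j-i)$. Since $\E Z(i,1)=0$, H\"older's inequality bounds the last expectation in absolute value by
\[
K\min\{q,1-q\}^{1-1/p}\le2K(q(1-q))^{1-1/p}.
\]
Now $q=e^{-\mathcal E/m}$, where $\mathcal E=-2^j\ln M(j,k)$ is standard exponential. The last term of $R_{i,j}(k)$ is therefore at most $2Km^{1/p}\mathcal E^{1-1/p}e^{\mathcal E/(2p)}$ in absolute value. This proves \eqref{e:R}.

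{\it Part (b).} For $i\le j+1$, the $i$th coordinate changes by at most $CN_j^{-1/2}2^{-(j-i)/4}$ in $L^2$, by \eqref{e:R}. For $i>j+1$, only the block of scale $i$ that contains $(j+1,k)$ is affected, if there is one. It has $m=2^{i-j-1}$ sub--blocks of scale $j+1$.

Let $\delta_l$ be the decrease of its log--maximum when the $l$th sub--block is deleted. At most one $\delta_l$ is non--zero. That one is bounded by the absolute difference of the log--maxima of the two halves of the block. By symmetry, $\E\delta_l^2\le2K^2/m$. Hence the $i$th coordinate changes by at most $2N_i^{-1/2}\|\delta_l\|_2\le CN_j^{-1/2}$ in $L^2$. Multiplying by $\ell_i$ and summing over $i$ gives (b).

{\it Part (c).} By \eqref{e:N}, $\lambda_jN_j^{-1/6}\le C\sum_i2^{-|i-j|/12}\ell_iN_i^{-1/6}$. Young's convolution inequality in $\ell^3$ gives the claim.
\end{proof}

Let $\Sigma_j=\Cov(\Delta_j)$ and $\Sigma_{\le j}=\sum_{i\le j}\Sigma_i$. The next result shows that these matrices are well conditioned, uniformly in the number of scales. Note that $\Sigma_{\le n}=\Cov(W)$.

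\begin{proposition}\label{p:cov}
Under Condition \ref{c:mom} with $p=4$, there is $c_0=c_0(K)>0$ such that
\[
c_0\sum_{i\le j}u_i^2\le(u,\Sigma_{\le j}u)\le C\sum_{i\le j}u_i^2,\qquad u\in\R^J,\ j\in J.
\]
\end{proposition}

\begin{proof}
The upper bound follows from Proposition \ref{p:mart}(a) and Young's inequality. For the lower bound, put $a_i=u_i/\sqrt{N_i}$. Then $(u,\Sigma_{\le j}u)=\E S^2$, where
\[
S=(u,W-W^{(j+1)})=\sum_{i\le j}a_i\sum_{k\le N_i}Z(i,k)-\sum_{k\le N_{j+1}}f(M(j+1,k))
\]
for some function $f$. The last sum is empty if $j=n$.

The second--order Hoeffding terms
\[
S_{s,t}=\E[S\mid U(s),U(t)]-\E[S\mid U(s)]-\E[S\mid U(t)]+\E S,\qquad s<t,
\]
are orthogonal projections of $S$ onto mutually orthogonal spaces. Thus $\E S^2\ge\sum_{s<t}\E S_{s,t}^2$. A symmetric function of one block contributes to $S_{s,t}$ only if the block contains both $s$ and $t$, and it then does so through a kernel that does not depend on $s,t$. Denote this kernel by $\pi_i$ for $Z(i,k)$, and by $\pi'$ for $f(M(j+1,k))$, with $\pi'=0$ if $j=n$.

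For $1\le l\le n$, there are $2^{n+l-2}$ pairs $s<t\le2^n$ whose smallest common block has scale $l$. If $j_0\le l\le j+1$, their kernel is $\kappa_l=\sum_{i=l}^ja_i\pi_i-\pi'$. The same formula gives $\kappa_{n+1}=0$ when $j=n$. Since $a_l\pi_l=\kappa_l-\kappa_{l+1}$, we obtain
\[
\sum_{l=j_0}^j2^{n+l}a_l^2\|\pi_l\|_2^2\le3\sum_{l=j_0}^{j+1}2^{n+l}\|\kappa_l\|_2^2\le12\,\E S^2.
\]
As $2^{n-l}\ge N_l/2$, it remains to show that $\|\pi_l\|_2\ge c2^{-l}$.

Let $m=2^l$, $y=1-1/m$ and $\chi(x)=1_{\{x\le y\}}-y$. Let $B(z)=F(2^z)$, so that $Q=B^m$ is the c.d.f.\ of $\log_2D(l,1)$. Writing $\log_2D(l,1)=\int(1_{\{z\ge0\}}-1_{\{\log_2D(l,1)\le z\}})dz$, we find
\[
\E[\pi_l\,\chi(U(1))\chi(U(2))]=\E[Z(l,1)\chi(U(1))\chi(U(2))]=-\int B^{m-2}(B\wedge y-By)^2dz.
\]
We have $B\wedge y-By=\min\{B/m,\,y(1-B)\}\ge B(1-Q)/(2m)$ and $\|\chi(U(1))\chi(U(2))\|_2\le1/m$. Hence
\[
\|\pi_l\|_2\ge\frac1{4m}\int Q(1-Q)^2dz\ge\frac1{4m}\int\varphi^2dz,\qquad\text{where }\varphi=Q(1-Q).
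\]
The integral $\int\varphi$ is half the mean absolute difference of two independent copies of $Z=Z(l,1)$. Therefore
\[
2\int\varphi\ge\|Z\|_1\ge\|Z\|_2^3/\|Z\|_4^2\ge K^{-5}.
\]
Markov's inequality gives $\int\varphi^{1/2}\le\int\min\{1,K^2/z^2\}dz=4K$. Finally, $\int\varphi\le(\int\varphi^{1/2})^{2/3}(\int\varphi^2)^{1/3}$ by H\"older's inequality, so that $\int\varphi^2\ge c$.
\end{proof}

\section{Gaussian approximation of the max--spectrum}\label{s:main}

\subsection{The main result}

Let $G_j\sim\mathcal N(0,\Sigma_j)$, $j\in J$, be independent of each other and of the data. Denote their partial sums by $G_{<j}$ and $G_{\le j}$. The vectors
\[
S_j=W^{(j)}+G_{<j}
\]
interpolate between $S_{j_0}=W$ and $S_{n+1}\sim\mathcal N(0,\Cov(W))$. Passing from $S_j$ to $S_{j+1}$ replaces $\Delta_j$ by $G_j$. We bound the cost of this step in two ways. The first bound ignores the weights.

\begin{proposition}\label{p:rough}
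Under Condition \ref{c:mom} with $p=4$, for all $j\in J$ and all convex Borel $A\subset\R^J$,
\[
|\P\{S_j\in A\}-\P\{S_{j+1}\in A\}|\le CN_j^{-1/2}.
\]
\end{proposition}

\begin{proof}
Condition on $\F_{j+1}$. The coordinates $i>j$ are then fixed, so we work with the coordinates $i\le j$ and a convex section of $A-W^{(j+1)}$. The conditional covariance of $\Delta_j$ is $V=\sum_kv_{j,k}$, a sum of independent matrices with $\E V=\Sigma_j$. By Proposition \ref{p:mart}(a), $\tr\Sigma_j\le C$ and
\begin{equation}\label{e:V}
\E\|V-\Sigma_j\|_\HS^2+\Var(\tr V)\le2\sum_k\E|\xi_{j,k}|^4\le C/N_j.
\end{equation}
Thus, outside an event of probability $C/N_j$, we have $\|V-\Sigma_j\|_\HS\le c_0/2$ and $\tr V\le C$. Proposition \ref{p:cov} gives $\Sigma_j(j,j)=\Sigma_{\le j}(j,j)\ge c_0$, so that $V(j,j)\ge c_0/2$ there.

By Proposition \ref{p:cov} again, $G_{<j}$ is the sum of an $\mathcal N(0,c_0I)$ vector in the coordinates $i<j$ and an independent Gaussian vector. Condition also on the latter. Divide the coordinates $i<j$ by $\sqrt{c_0}$, and the last one by $\sqrt{V(j,j)}$. Lemma \ref{l:BE} now applies. It allows us to replace $\Delta_j$ by an $\mathcal N(0,V)$ vector at a cost of
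\[
C\sum_k\E[|\xi_{j,k}|^3\mid\F_{j+1}].
\]
The expectation of this cost is at most $CN_j^{-1/2}$.

It remains to compare the centered normal laws with covariances $\Sigma_{\le j}+(V-\Sigma_j)$ and $\Sigma_{\le j}$. By Proposition \ref{p:cov} and \eqref{e:TV}, their total variation distance is at most $C\|V-\Sigma_j\|_\HS$. Relation \eqref{e:V} completes the proof.
\end{proof}

The second bound involves the weights, but requires a smooth test function.

\begin{proposition}\label{p:smooth}
Let $\phi\in C^3(\R^J)$ be a function of $\Pi y$ such that
\[
|\nabla^3\phi(y)[x_1,x_2,x_3]|\le b(y)\,|\Pi x_1||\Pi x_2||\Pi x_3|.
\]
Suppose that either {\rm(i)} $b\equiv1$ and Condition \ref{c:mom} holds with $p=4$, or {\rm(ii)} $b(y)=|\Pi y|^{1/2}$, $\Pi$ has rank one, and Condition \ref{c:mom} holds with $p=8$. If $G'$ is the sum of some of the $G_i$, $i<j$, then
\[
|\E\phi(W^{(j)}+G')-\E\phi(W^{(j+1)}+G_j+G')|\le C\lambda_j^3N_j^{-1/2}.
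\]
\end{proposition}

\begin{proof}
We drop the index $j$ from $\xi_{j,k}$ and $v_{j,k}$, and put $h=\lambda_jN_j^{-1/2}$. Write $G_j=\sum_k\zeta_k$ with independent $\zeta_k\sim\mathcal N(0,\E v_k)$. The difference to be bounded is
\[
\sum_k\big(\E\phi(B_k+\xi_k)-\E\phi(B_k+\zeta_k)\big),\qquad B_k=W^{(j+1)}+\sum_{l<k}\xi_l+\sum_{l>k}\zeta_l+G'.
\]
It suffices to bound each term by $Ch^3$.

Consider case (i), and expand $\phi$ around $B_k$. The first--order terms have mean zero. The third--order remainders are at most $Ch^3$, by Proposition \ref{p:mart}(a). The second--order terms leave
\[
\tfrac12\E\tr\big(\nabla^2\phi(B_k)(v_k-\E v_k)\big),
\]
which vanishes for the unpaired term. For the other terms, let $\check B_k$ be obtained from $B_k$ by resampling the block $(j+1,k)$. It is independent of $v_k$, so we may subtract $\nabla^2\phi(\check B_k)$ from $\nabla^2\phi(B_k)$. Moreover, $B_k-\check B_k=W^{(j+1)}-\check W^{(j+1)}$. The second--order terms are therefore bounded by
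\begin{equation}\label{e:secondorder}
\E\Big[|\Pi(B_k-\check B_k)|\big(\tr(\Pi v_k\Pi)+\E\tr(\Pi v_k\Pi)\big)\Big].
\end{equation}
Since $\|\tr(\Pi v_k\Pi)\|_{p/2}\le\|\Pi\xi_k\|_p^2\le Ch^2$, the Cauchy--Schwarz inequality and Proposition \ref{p:mart}(b) bound \eqref{e:secondorder} by $Ch^3$.

In case (ii), the remainders and \eqref{e:secondorder} carry an extra factor. It is at most $b(B_k)$ plus one of $b(B_k+\xi_k)$, $b(B_k+\zeta_k)$ and $b(\check B_k)$. Each of these arguments is a sum of orthogonal terms with covariance at most $\Cov(W)$. Since $\Pi$ has rank one, the extra factor is bounded in $L^4$, by Proposition \ref{p:cov}. We now use H\"older's inequality, with exponents $(4/3,4)$ for the remainders and $(2,4,4)$ for \eqref{e:secondorder}.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{t:main}
Suppose that Condition \ref{c:mom} holds with $p=4$. Then, for every weight matrix $\Theta$,
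\begin{equation}\label{e:main}
\rho(\Theta)\le C\,L(\Theta)=C\sum_{j=j_0}^{[\log_2N]}\frac{\ell_j^3}{\sqrt{N_j}},
\end{equation}
where $C$ depends only on $K$. In particular, under Condition \ref{c:tail}, Relation \eqref{e:main} holds for all $N$ and $\Theta$, with $j_0$ and $C$ depending only on $F$.
\end{theorem}

\begin{proof}
Since $\Theta(Y-\E Y)$ is a linear function of $\Pi W$, it is enough to compare $\P\{\Pi S_{j_0}\in A\}$ with $\P\{\Pi S_{n+1}\in A\}$ for convex Borel $A\subset\mathcal V$. Let $j^*$ be the smallest $j\in J$ such that
\[
\sum_{i\le j}u_i^2\ge\tfrac12|u|^2\quad\text{for all }u\in\mathcal V.
\]

{\it Step 1: the scales $j\le j^*$.} By the minimality of $j^*$, some unit vector $u\in\mathcal V$ has $\sum_{j\ge j^*}u_j^2\ge1/2$. Since $|u_j|\le\ell_j$, H\"older's inequality gives
\[
\frac12\le\sum_{j\ge j^*}\ell_j^2\le L(\Theta)^{2/3}\Big(\sum_{j\ge j^*}N_j\Big)^{1/3}\le L(\Theta)^{2/3}(2N_{j^*})^{1/3}.
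\]
Thus $N_{j^*}^{-1/2}\le4L(\Theta)$. By Proposition \ref{p:rough},
\[
|\P\{\Pi S_{j_0}\in A\}-\P\{\Pi S_{j^*+1}\in A\}|\le C\sum_{j\le j^*}N_j^{-1/2}\le CL(\Theta).
\]

{\it Step 2: the scales $j>j^*$.} By Proposition \ref{p:cov} and the choice of $j^*$, the covariance of $\Pi G_{\le j^*}$ on $\mathcal V$ is at least $(c_0/2)I$. Hence, by \eqref{e:Hermite}, the function
\[
\phi(y)=\P\{\Pi(y+G_{\le j^*})\in A\}
\]
satisfies case (i) of Proposition \ref{p:smooth}, up to a constant factor. Taking $G'=\sum_{j^*<i<j}G_i$ there, we get
\[
|\P\{\Pi S_j\in A\}-\P\{\Pi S_{j+1}\in A\}|\le C\lambda_j^3N_j^{-1/2},\qquad j>j^*.
\]
By Proposition \ref{p:mart}(c), these bounds sum to at most $CL(\Theta)$. This proves \eqref{e:main}. The last assertion follows from Proposition \ref{p:tail}(a).
\end{proof}

Under \eqref{e:second}, the exact mean and covariance can be replaced by those of the Fr\'echet model.

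\begin{corollary}\label{c:frechet}
Assume Condition \ref{c:tail} and \eqref{e:second}. Let $\widetilde Y^*$ be Gaussian with means $\log_2\sigma_0+\E Y_j^*$ and covariance $H^2\Sigma^*$. If $\Theta$ involves only scales $j\ge j_1$, where $j_1\in J$, then
\[
\sup_{A\text{ convex, Borel}}|\P\{\Theta Y\in A\}-\P\{\Theta\widetilde Y^*\in A\}|\le C\Big(L(\Theta)+\sqrt{N_{j_1}}\,2^{-j_1\beta/\alpha}\Big).
\]
\end{corollary}

\begin{proof}
Restrict all vectors to $j\ge j_1$, and multiply the $j$th coordinate of $\widetilde Y$ and of $\widetilde Y^*$ by $\sqrt{N_j}$. By Proposition \ref{p:tail}(b), the two mean vectors are then within $C\sqrt{N_{j_1}}2^{-j_1\beta/\alpha}$ of each other, and $\|W-W^*\|_2\le C2^{-j_1\beta/\alpha}$.

For centered random vectors $\xi$ and $\zeta$, we have $\|\E\xi\zeta^t\|_\HS^2\le\E|\xi|^2\,\|\Cov(\zeta)\|_{\rm op}$. Together with Proposition \ref{p:cov}, this gives $\|\Cov(W)-\Cov(W^*)\|_\HS\le C2^{-j_1\beta/\alpha}$. The result follows from \eqref{e:TV} and Theorem \ref{t:main}.
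\end{proof}

\subsection{The generalized least squares estimators}

To apply Theorem \ref{t:main} to \eqref{e:GLS}, we need the leverages to decay faster than $2^{-(j-j_1)/6}$. We obtain this by conjugating the covariance matrix with exponential weights, a device of Combes and Thomas (1973).

\begin{proposition}\label{p:GLS}
For all $N$ and $j_1<j_2\le n$, the leverages of $\Theta_{\rm GLS}$ satisfy $\ell_j\le C2^{-(j-j_1)/4}$, with an absolute constant $C$. Consequently, $L(\Theta_{\rm GLS})\le CN_{j_1}^{-1/2}$.
\end{proposition}

\begin{proof}
The numbers $\omega_j=N/(2^jN_j)$ lie in $[1,2]$ and are non--decreasing in $j$. For $j_1\le i,j\le j_2$, put
\[
\mathsf R_{ij}=N2^{-(i+j)/2}\Sigma^*_{ij}=\omega_{i\wedge j}\,2^{|i-j|/2}\psi(|i-j|).
\]
Proposition \ref{p:cov}, applied to $1$--Fr\'echet data, shows that $\|\mathsf R\|_{\rm op}\le C$.

Let $\theta$ be in the row space of $\Theta_{\rm GLS}$, and put $x_j=\theta_j/\sqrt{\omega_jN_j}$. Since $(\Sigma^*\theta)_j$ is an affine function of $j$, we have
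\[
(\mathsf Rx)_j=2^{-(j-j_1)/2}\big(b_0+b_1(j-j_1)\big)
\]
for some $b_0,b_1$. The first two coordinates show that $|b_0|+|b_1|\le C|x|$. With $\mathsf D=\mathrm{diag}(2^{(j-j_1)/4})$, it follows that $|\mathsf{DR}x|\le C|x|$.

For any vector $y$, symmetrization gives
\[
(y,\mathsf{DRD}^{-1}y)=\sum_{i,j}y_iy_j\,\omega_{i\wedge j}\,\Psi(i-j),\qquad \Psi(a)=\cosh(a\ln2/4)\,2^{|a|/2}\psi(|a|).
\]
Substitute $\omega_{i\wedge j}=\omega_{j_1}+\sum_{l>j_1}(\omega_l-\omega_{l-1})1_{\{i\ge l\}}1_{\{j\ge l\}}$. Lemma \ref{l:pd} then shows that this quadratic form is at least $c|y|^2$. For $y=\mathsf Dx$, we obtain $c|\mathsf Dx|^2\le|\mathsf Dx||\mathsf{DR}x|$, and hence $|\mathsf Dx|\le C|x|$. This is the bound on $\ell_j$. By \eqref{e:N},
\[
L(\Theta_{\rm GLS})\le CN_{j_1}^{-1/2}\sum_{d\ge0}2^{-3d/4+d/2}\le CN_{j_1}^{-1/2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:GLS}
Assume Condition \ref{c:tail}, and let $j_0\le j_1<j_2\le[\log_2N]$ be arbitrary. Put $s^2=(w,\Sigma^*w)$ and $b=\E\widehat H-H$.

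{\bf (a)} Over convex sets, the law of $(\widehat H,\widehat C)$ is within $CN_{j_1}^{-1/2}$ of the normal law with the same mean and covariance.

{\bf (b)} We have $c\le N_{j_1}s^2\le C$. If $j_1\to\infty$ and $N_{j_1}\to\infty$, then $b\to0$ and
\[
\frac{\widehat H-H-b}{Hs}\stackrel d\longrightarrow\mathcal N(0,1).
\]
In particular, $(\widehat H-H)/(Hs)$ is asymptotically standard normal if and only if $\sqrt{N_{j_1}}\,b\to0$.

{\bf (c)} If \eqref{e:second} also holds, then
\[
\sup_x\big|\P\{\widehat H-H\le xHs\}-\Phi(x)\big|\le C\Big(N_{j_1}^{-1/2}+\sqrt{N_{j_1}}\,2^{-j_1\beta/\alpha}\Big).
\]
\end{corollary}

\begin{proof}
Parts (a) and (c) follow from Proposition \ref{p:GLS}, combined with Theorem \ref{t:main} and Corollary \ref{c:frechet}, respectively.

For (b), Proposition \ref{p:cov} shows that $s^2$ is comparable to $\sum_jw_j^2/N_j$. Comparing $\widehat H$ with $Y_{j_1+1}-Y_{j_1}$ gives $s^2\le C/N_{j_1}$. The Cauchy--Schwarz inequality, applied to $\sum_j(j-j_1)w_j=1$, gives $s^2\ge c/N_{j_1}$. By Proposition \ref{p:GLS},
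\[
|w_j|N_j^{-1/2}\le Cs\,2^{-(j-j_1)/4},\qquad\text{and so}\qquad|w_j|\le C2^{-3(j-j_1)/4}.
\]
Proposition \ref{p:tail}(a) now yields $b=\sum_jw_j(\mu_j-\mu_{j_1}-(j-j_1)H)\to0$ and
\[
\|(\widehat H-\E\widehat H)-(\widehat H^*-H)\|_2\le\sum_j|w_j|N_j^{-1/2}\|Z(j,1)-Z^*(j,1)\|_2=o(s).
\]
Since $\Var(\widehat H^*)=H^2s^2$, we get $\Var(\widehat H)\sim H^2s^2$. The convergence now follows from (a).
\end{proof}

\noindent{\bf Remarks}
\begin{enumerate}
\item The number $s$ does not depend on $F$. For $z>0$, the event $\{|\alpha\widehat H-1|\le zs\}$ therefore defines a confidence set for $\alpha$. Its coverage differs from $2\Phi(z)-1$ by at most twice the bound in (c). For $2^{j_1}\asymp N^{\alpha/(\alpha+\beta)}$, that bound is $O(N^{-\beta/(2\alpha+2\beta)})$.

\item In their asymptotic results, Stoev et al.\ (2006) compute the GLS weights from the matrix $2^{i\vee j}\psi(|i-j|)$. The proof of Proposition \ref{p:GLS} covers this version, with $\omega_j\equiv1$ in $\mathsf R$ and $x_j=2^{j/2}\theta_j/\sqrt N$.

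\item In the setting of \eqref{e:old}, with $j_1$ and $j_2$ fixed, Corollary \ref{c:frechet} gives the bound
\[
C\Big(\sqrt{N/2^r}\;2^{-r\beta/\alpha}+2^{r/2}/\sqrt N\Big),
\]
uniformly in $\theta$. The factor $\sqrt{N/2^r}$ cannot be omitted.

To see this, take $F(x)=\exp\{-x^{-\alpha}-x^{-\alpha-\beta}\}$, which satisfies the assumptions of Stoev et al.\ (2006). The function $\varepsilon(t)$ in the proof of Proposition \ref{p:tail} is then positive and asymptotic to $He^{-t\beta/\alpha}/\ln2$. By Fatou's lemma, $\mu_j-\E Y_j^*\ge c2^{-j\beta/\alpha}$ for large $j$. Let $\theta$ select one scale, and let $2^r\asymp N^\delta$ with $0<\delta<\alpha/(\alpha+2\beta)$. The standardized bias tends to infinity, so the Kolmogorov distance tends to one, whereas \eqref{e:old} tends to zero.

The factor is lost in the estimate of the term $A_2$ in the original proof. The central limit theorem of Stoev and Michailidis (2010) does include a condition that makes this term vanish.
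\end{enumerate}

\section{Optimality of the bounds}\label{s:lower}

In this section we assume Condition \ref{c:tail}. The Gumbel law has a positive third central moment. By Proposition \ref{p:tail}(a), we can therefore fix $j_0$ so that Condition \ref{c:mom} holds with $p=8$ and $\E Z(j,1)^3\ge c$ for all $j\ge j_0$.

\begin{theorem}\label{t:lower}
{\bf (a)} If $\Theta Y=(Y_{j_1},\dots,Y_{j_2})$ with $j_0\le j_1\le j_2\le[\log_2N]$, then
\[
cN_{j_2}^{-1/2}\le\rho(\Theta)\le CN_{j_2}^{-1/2}.
\]

{\bf (b)} For every non--zero $\theta\in\R^J$ there is a vector $\theta'$, with $\theta_j'\in\{|\theta_j|,-|\theta_j|/2\}$ for all $j$, such that
\[
cL(\theta)\le\rho(\theta')\le CL(\theta).
\]

{\bf (c)} For any sequence of weight matrices $\Theta_N$, as $N\to\infty$, we have $\rho(\Theta_N)\to0$ if and only if $L(\Theta_N)\to0$.
\end{theorem}

\begin{proof}
The upper bounds in (a) and (b), and the sufficiency in (c), follow from Theorem \ref{t:main}.

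{\it We first show that skewness gives a lower bound.} Let $\theta$ be a single row, let $u$ be a unit vector in $\mathcal V$, and let $S=(u,W)$. We claim that, for every $a>0$,
\begin{equation}\label{e:skew}
|\E S^3|\ge aL(\theta)\quad\Longrightarrow\quad\rho(\theta)\ge ca^7L(\theta).
\end{equation}
Let $\chi$ be a smooth function, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $R>0$, write $x^3=x^3\chi(x/R)+h_R(x)$. The first term has total variation at most $CR^3$, and
\[
|h_R'''(x)|\le C1_{\{|x|\ge R\}}\le C(|x|/R)^{1/2}.
\]
Apply case (ii) of Proposition \ref{p:smooth} to $h_R((u,\cdot))$ with $G'=G_{<j}$, and sum over $j$ using Proposition \ref{p:mart}(c). Since a centered Gaussian variable has zero third moment, we obtain
\[
|\E S^3|\le CR^3\rho(\theta)+CR^{-1/2}L(\theta).
\]
The choice $R=(2C/a)^2$ proves \eqref{e:skew}.

{\it Part (a).} We have $\E W_j^3=N_j^{-1/2}\E Z(j,1)^3\ge cN_j^{-1/2}$. Hence $\rho(\Theta)\ge\rho(e_{j_2})\ge cN_{j_2}^{-1/2}$, by \eqref{e:skew}.

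{\it Part (b).} Let the $\epsilon_j$ be i.i.d.\ and independent of the data, equal to $1$ with probability $1/3$ and to $-1/2$ otherwise. Then $\E\epsilon_j=0$ and $\E\epsilon_j^3=1/4$, so that
\[
\E\Big(\sum_j\epsilon_j|u_j|W_j\Big)^3=\frac14\sum_j|u_j|^3\,\E W_j^3\ge cL(\theta).
\]
The same lower bound must hold for some fixed values of the $\epsilon_j$'s. For these, put $\theta_j'=\epsilon_j|\theta_j|$. The vector $(\epsilon_j|u_j|)_j$ has norm in $[1/2,1]$, and $L(\theta)/8\le L(\theta')\le8L(\theta)$. Thus \eqref{e:skew} applies to $\theta'$.

{\it Part (c).} Suppose that $L(\Theta_N)\ge\delta>0$ along a subsequence. We will exhibit a linear combination whose tail is heavier than Gaussian. The sum of $N_j^{-1/2}$ over the scales with $N_j>A$ is at most $4/\sqrt A$, and the sum over all scales is at most $4$. Hence there is a scale $j$ with $N_j\le64/\delta^2$ and $\ell_j^3\ge\delta/8$. Choose a unit vector $u\in\mathcal V$ with $|u_j|=\ell_j$, and put $a_i=u_i/\sqrt{N_i}$ and $S=(u,W)$. Then $|a_j|\ge c_\delta$, and $|a_i|\le2^{-(n-i)/2}$ for all $i$.

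For $I\subset\{1,\dots,2^n\}$, let $\tau(I)$ be the sum of $a_i$ over all blocks $(i,k)$, $i\in J$, that meet $I$. For a singleton it equals $\tau_0=\sum_ia_i$. For a pair whose smallest common block has scale $l$, it equals $\tau_l=\tau_0+\sum_{i<l}a_i$. We have
\[
a_j=\tau_{j+1}-\tau_j\ \text{ if }j<n,\qquad\text{and}\qquad a_n=2\tau_0-\tau_n.
\]
Thus there are $m\in\{1,2\}$ and a family $\mathcal I$ of at least $c_\delta2^{nm}$ sets of size $m$ on which $\tau(I)$ takes a common value $\tau$, with $|\tau|\ge|a_j|/3$.

Fix a large $x$ and a set $I\in\mathcal I$. Let $X'$ be the sample in which the $X(t)$, $t\in I$, are replaced by independent copies. Consider the event $\Omega'$ that
\[
\max_{t\le N}\log_2X'(t)\le\mu_n+x\quad\text{and}\quad|S'|+\sum_{(i,k)\text{ meets }I}|a_i|\,|\log_2D'(i,k)-\mu_n|\le C_2.
\]
The first inequality fails with probability at most $2K^2/x^2$. Also, $\E|S'|\le C$ and $\E|\log_2D'(i,k)-\mu_n|\le K(1+n-i)$. By Markov's inequality, $\P(\Omega')\ge1/2$ for a suitable constant $C_2$.

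The event $\Omega'$ is independent of the $X(t)$, $t\in I$. Suppose that it occurs and that $\log_2X(t)\in(\mu_n+x,\mu_n+x+1]$ for all $t\in I$. Then the blocks that meet $I$ have their log--maxima in this interval, and the other blocks are the same for $X$ and $X'$. Hence $|S-\tau x|\le C_3$, where $C_3$ does not depend on $x$ or $N$. These events are disjoint for different $I$, because on each of them $I$ is the set of indices with $\log_2X(t)>\mu_n+x$. Therefore
\[
\P\{|S|\ge|\tau|x-C_3\}\ge c_\delta\big(2^n\,\P\{\mu_n+x<\log_2X(1)\le\mu_n+x+1\}\big)^m.
\]
Since $Z(n,1)$ converges in law to $Z^*(1,1)$, the expression in parentheses tends to $c2^{-\alpha x}$.

On the other hand, $\Var(S)\le C$. The corresponding Gaussian probability is therefore at most $2\exp\{-c(c_\delta x-C_3)^2\}$. For a large fixed $x$, this is less than half of the limit inferior of the lower bound. Thus $\rho(\Theta_N)$ does not tend to zero.
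\end{proof}

\noindent{\bf Remark.} The criterion in (c) says that $\ell_{n-d}\to0$ for every fixed $d\ge0$. In other words, each of the few largest scales must have vanishing leverage, and nothing else is required.

\section{Concluding remarks}

For independent heavy--tailed data, the Gaussian approximation of the max--spectrum is governed by the Lyapunov ratio $L(\Theta)$. The second--order behavior of the tail enters only when the exact mean and covariance are replaced by their Fr\'echet counterparts. Scales with very few blocks may be kept in the GLS regression without affecting the order of the bound.

Some questions remain. For special weights the third moment can cancel, and the error may then be smaller than $L(\theta)$. By \eqref{e:skew}, the rate in Corollary \ref{c:GLS}(a) is exact whenever the skewness of $\widehat H$ is of order $N_{j_1}^{-1/2}$, but we have not verified this for the GLS weights. Our constants are not explicit, and our proofs do not cover dependent data.

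\section{Appendix: auxiliary results}

We use two standard facts about a Gaussian vector $\Xi$ with covariance $\Sigma\succeq\lambda I$. Neither involves the dimension. First, for bounded Borel $h$ and $\phi(y)=\E h(y+\Xi)$, differentiating the density gives
\begin{equation}\label{e:Hermite}
\nabla^m\phi(y)[x_1,\dots,x_m]=\E[\mathcal P(\Xi)h(y+\Xi)],\qquad\E|\mathcal P(\Xi)|\le\sqrt{m!}\,\lambda^{-m/2}\prod_i|x_i|.
\end{equation}
Here $\mathcal P$ is a Hermite polynomial that depends neither on $y$ nor on $h$. Second, Pinsker's inequality and the formula for the relative entropy of normal laws give
\begin{equation}\label{e:TV}
d_{\rm TV}\big(\mathcal N(\nu,\Sigma),\mathcal N(\nu',\Sigma')\big)\le C_\lambda\big(|\nu-\nu'|+\|\Sigma-\Sigma'\|_\HS\big).
\end{equation}

The next lemma is a Berry--Esseen bound in which all coordinates but one are smoothed by Gaussian noise. In Proposition \ref{p:rough}, it could be replaced by the dimension--free theorems of Ling (2026) or Zhilova (2026). We give a direct proof, which is short in this special case. It follows the recursive scheme of G\"otze (1991), Bentkus (2003) and Rai\v c (2019).

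\begin{lemma}\label{l:BE}
Let $\xi_k=(\xi_k',\tau_k)$, $1\le k\le q$, be independent centered vectors in $\R^d\times\R$, $d\ge0$, with $\sum_k\E\tau_k^2=1$ and $\sum_k\E|\xi_k'|^2\le\kappa$. Let $\gamma\sim\mathcal N(0,I_d)$ be independent of them, and put $T=\sum_k\xi_k+(\gamma,0)$. Let $G$ be centered Gaussian with $\Cov(G)=\Cov(T)$. Then, for all convex Borel $A$,
\[
|\P\{T\in A\}-\P\{G\in A\}|\le C_\kappa\,\beta_3,\qquad\text{where }\beta_3=\sum_k\E|\xi_k|^3.
\]
\end{lemma}

\begin{proof}
In this proof, constants depend only on $\kappa$. Let $\mathcal H$ be the class of Borel functions $h:\R^d\times\R\to[0,1]$ that are non--increasing in the last variable. It is invariant under translations and under dilations of the last variable.

By inner regularity, we may assume that $A$ is compact. Its sections in the last variable are intervals, so $1_A$ is the difference of two members of $\mathcal H$. It therefore suffices to bound
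\[
\delta=\sup_{h\in\mathcal H}|\E h(T)-\E h(G)|.
\]
Let $K_q$ be the supremum of $\delta/\beta_3$ over all systems with at most $q$ summands that satisfy the assumptions. It is finite, since $\beta_3\ge q^{-1/2}$.

Write $\sum_k\xi_k=(\xi',\tau)$ and $\Sigma=\Cov(T)$. For $(x,t)\in\R^d\times\R$, we have $|t|\le\|(x,\xi')+t\tau\|_2+\sqrt\kappa|x|$. It follows that $\Sigma\succeq\lambda I$ with $\lambda=1/(2+\kappa)$.

Assume that $\beta_3\le1/8$, so that $\E\tau_k^2\le1/4$. After its last coordinate is rescaled, $T_k=T-\xi_k$ satisfies the assumptions, with third moments summing to at most $2\beta_3$. Hence $\Cov(T_k)\succeq\frac34\lambda I$, and over $\mathcal H$ the vector $T_k$ is within $2K_q\beta_3$ of its Gaussian counterpart.

{\it Step 1: interpolation.} Take $G$ independent of $T$. For $0<r<1$, put $a=\sqrt{1-r}$, $T(r)=aT+\sqrt rG$ and $\phi(y)=\E h(y+\sqrt rG)$. Then
\[
\frac d{dr}\E h(T(r))=\frac12\E\big[\tr(\Sigma\nabla^2\phi(aT))-a^{-1}(T,\nabla\phi(aT))\big].
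\]
The contributions of $\gamma$ cancel, by Gaussian integration by parts. In the contribution of $\xi_k$, expand around $aT_k$. The terms with $\nabla\phi(aT_k)$ vanish and those with $\nabla^2\phi(aT_k)$ cancel. The derivative is thus at most $\sum_km_k\E|\xi_k|^3$ in absolute value, where
\[
m_k=\sup_y\ \sup_{|x_i|\le1}\big|\E\nabla^3\phi(y+aT_k)[x_1,x_2,x_3]\big|.
\]
Apply \eqref{e:Hermite} with $\Xi=\sqrt rG$, and condition on $G$. This shows that replacing $T_k$ by its Gaussian counterpart changes the last expectation by at most $Cr^{-3/2}K_q\beta_3$. After the replacement, the total Gaussian covariance is at least $\frac34\lambda I$, so \eqref{e:Hermite} bounds the expectation by $C$. Integrating over $\epsilon^2\le r\le1$, for $0<\epsilon\le1/2$, we get
\[
\delta_\epsilon:=\sup_{h\in\mathcal H}|\E h(T(\epsilon^2))-\E h(G)|\le C\beta_3(1+K_q\beta_3/\epsilon).
\]

{\it Step 2: removing the smoothing.} Let $r=\epsilon^2$, and let $(\xi^\circ,\tau^\circ)$ be an independent Gaussian vector with the covariance of $(\xi',\tau)$. Then $T(r)$ has the law of
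\[
(a\xi'+\epsilon\xi^\circ+\gamma,\ a\tau+\epsilon\tau^\circ).
\]
Shifting $\gamma$ by a vector $y$ changes its law by at most $|y|$ in total variation. We may therefore replace $a\xi'+\epsilon\xi^\circ$ by $\xi'$ at a cost of $2\epsilon\sqrt\kappa$. The same argument applies with $G$ in place of $T$, and the interpolation then leaves the law unchanged. After a dilation of the last variable, we obtain
\begin{equation}\label{e:smoothed}
|\E f(y+\epsilon'\tau^\circ)|\le\delta_\epsilon+C\epsilon\qquad\text{for all }y\in\R,\ h\in\mathcal H,
\end{equation}
where $\epsilon'=\epsilon/a\le2\epsilon$ and $f(y)=\E h(T+(0,y))-\E h(G+(0,y))$.

The function $f$ is bounded by $\delta$. It is the difference of a non--increasing function and a $C$--Lipschitz function. Let $p_0=\P\{|\tau^\circ|\le2\}>0.9$. Using \eqref{e:smoothed} with $y=-2\epsilon'$ and with $y=2\epsilon'$, we find
\[
p_0|f(0)|\le\delta_\epsilon+C\epsilon+(1-p_0)\delta.
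\]
Taking the supremum over $h$ gives $\delta\le C(\delta_\epsilon+\epsilon)$.

{\it Step 3.} The two steps give $\delta\le C'(\beta_3+K_q\beta_3^2/\epsilon+\epsilon)$. If $\beta_3\le\beta_0:=\min\{1/8,1/(4C')\}$, choose $\epsilon=2C'\beta_3$ to get $\delta\le(C+K_q/2)\beta_3$. Otherwise, $\delta\le1\le\beta_3/\beta_0$. Hence $K_q\le C+K_q/2$, and $K_q$ is bounded uniformly in $q$.
\end{proof}

The last lemma was used in the proof of Proposition \ref{p:GLS}.

\begin{lemma}\label{l:pd}
Let $\Psi(a)=\cosh(a\ln2/4)\,2^{|a|/2}\psi(|a|)$. There is $c>0$ such that $\sum_{i,j}y_iy_j\Psi(i-j)\ge c|y|^2$ for every finite real sequence $y$.
\end{lemma}

\begin{proof}
Let $a\ge0$, $x=a\ln2$, $A=e^{-x/2}$ and $B=e^{x/2}$. Up to scaling, the reciprocals of the two Fr\'echet variables that define $\psi(a)$ have joint survival function $\exp\{-Ay-Bz+A(y\wedge z)\}$. Hoeffding's covariance formula gives
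\[
(\ln2)^2\psi(a)=\int_0^\infty\!\!\int_0^\infty e^{-Ay-Bz}\big(e^{A(y\wedge z)}-1\big)\frac{dy\,dz}{yz}.
\]
Expand the exponential in parentheses, and use $(y\wedge z)^m=\int_0^{y\wedge z}mt^{m-1}dt$. With $E_1(t)=\int_t^\infty e^{-y}dy/y$, we obtain, for all integers $a$ and $x=a\ln2$,
\begin{equation}\label{e:series}
(\ln2)^2\Psi(a)=\sum_{m\ge1}e^{-(m-1)|x|/2}\cosh(x/4)\,k_m(x),
\end{equation}
where
\[
k_m(x)=\frac1{(m-1)!}\int_0^\infty t^{m-1}E_1(te^{-x/2})E_1(te^{x/2})\,dt.
\]
The function $k_m$ is even and continuous, and the Mellin transform of $E_1$ is $\Gamma(s)/s$. With $h=m/2$, it follows that
\begin{equation}\label{e:Mellin}
\int_\R e^{zx}k_m(x)\,dx=\frac{\Gamma(h+z)\Gamma(h-z)}{(m-1)!\,(h^2-z^2)},\qquad|\mathrm{Re}\,z|<h.
\end{equation}
The Fourier transform of $\cosh(x/4)k_m(x)$ at $\omega$ is the real part of \eqref{e:Mellin} at $z=1/4+i\omega$. We claim that it is strictly positive.

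By symmetry, let $\omega\ge0$. For $t\ge1/2$, the argument of $(t^2-z^2)^{-1}$ is
\[
\vartheta(t)=\int_{t-1/4}^{t+1/4}\frac{\omega\,dy}{y^2+\omega^2}\ge0,
\]
which is non--increasing in $t$. By the product formula
\[
\Gamma(h+z)\Gamma(h-z)=\Gamma(h)^2\prod_{l\ge0}\frac{(h+l)^2}{(h+l)^2-z^2},
\]
the argument of \eqref{e:Mellin} is
\[
\vartheta(h)+\sum_{l\ge0}\vartheta(h+l)\le2\sum_{l\ge0}\vartheta(1/2+l).
\]
The last sum is the argument of $\Gamma(1/2+z)\Gamma(1/2-z)=\pi/\cos\pi z$, which equals $\arctan(\tanh\pi\omega)<\pi/4$. Hence the argument of \eqref{e:Mellin} lies in $[0,\pi/2)$, and the claim follows.

Each function $\cosh(x/4)k_m(x)$ is therefore positive definite. So is $e^{-(m-1)|x|/2}$, and so is every term of \eqref{e:series}. The Fourier transform of the term $m=1$ is continuous and positive, and is thus bounded below on $|\omega|\le\pi/\ln2$. By Fourier inversion and Parseval's identity, this term alone contributes at least $c|y|^2$.
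\end{proof}

\end{document}
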